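# Real and complex Bott periodicity over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larson and Vakil proved complex Bott periodicity in a homotopy category of algebraic stacks. We prove all five double-loop equivalences of real and complex Bott periodicity in that setting, over $\mathbb Z$, and find their exact ranges in finite rank. They are also equivalences of motivic spaces over every quasi-compact quasi-separated base. The step ending at $BO$ holds one degree at a time, and we show that over $\mathbb Z$ or $\mathbb C$ its limit exists only as an ind-object. The four real steps form a cycle if and only if $2$ is invertible.

$$\Lambda_r\xrightarrow{\ \text{affine bundle}\ }\mathcal U_r\xrightarrow{\ \text{open, small complement}\ }\mathcal T_r\xleftarrow{\ \text{affine bundle}\ }\mathcal C_r\xrightarrow{\ \text{affine bundle}\ }\mathcal B_r$$

*Figure 1. From a Grassmannian $\Lambda_r$ to the stack $\mathcal B_r$ of framed bundles on $\mathbb P^1$.*

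## 1. Introduction

Bott's theorem [Bo] contains five statements about double loop spaces: $\Omega^2BU\simeq\mathbb Z\times BU$, and
$$\Omega^2BO\simeq O/U,\quad \Omega^2(O/U)\simeq\mathbb Z\times BSp,\quad \Omega^2BSp\simeq Sp/U,\quad \Omega^2(Sp/U)\simeq\mathbb Z\times BO .$$
Larson and Vakil [LV] made the first one algebraic. They replace $\Omega^2X$ by the moduli space $\Omega^2_{\rm alg}(X)$ of pointed maps $\mathbb P^1\to X$. They work in a category $Ho\mathscr G$ of sequences of stacks, in which affine bundles and the removal of subsets of growing codimension become invertible. Bryan and Vakil [BV] then treated $O/U$ and $Sp/U$ over a field of characteristic not $2$, and left $\Omega^2BO$ and $\Omega^2BSp$ to future work.

This paper proves the whole list, in all characteristics. The argument for classifying spaces is shown in Figure 1. A modification at infinity turns a framed bundle into a bundle of slope $-\frac12$. Most such bundles are sums of copies of $\mathcal O$ and $\mathcal O(-1)$, and their global sections give a point of a Grassmannian.

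**1.1. Main result.** Let $LG$ and $OG$ be the infinite Lagrangian Grassmannian and one component of the infinite maximal orthogonal Grassmannian. Over $\mathbb Z$ there are two orthogonal classifying stacks: $BO_{2r}$ classifies nondegenerate quadratic forms, and $BO^{\rm sym}_d$ classifies nondegenerate symmetric bilinear forms. Adding hyperbolic planes gives ind-objects $BO$ and $BO^{\rm sym}$ of $Ho\mathscr G$. A subscript $d$ on $\Omega^2_{\rm alg}$ selects a component. Precise definitions are in §5.1.

**1.2. Theorem (Bott periodicity).** — *Over any base $B$ there are isomorphisms in $Ho\mathscr G$:*

1. $BGL\xrightarrow{\sim}\Omega^2_{{\rm alg},d}(BGL)$, *for $d\in\mathbb Z$;*
2. $OG\xrightarrow{\sim}\Omega^2_{{\rm alg},d}(BO)$, *for $d\in\mathbb Z/2$;*
3. $\Omega^2_{\rm alg}(OG)\xrightarrow{\sim}BSp$;
4. $LG\xrightarrow{\sim}\Omega^2_{\rm alg}(BSp)$;
5. $\Omega^2_{{\rm alg},d}(LG)\xrightarrow{\sim}BO^{\rm sym}_d$, *for $d\ge1$. These give an isomorphism of ind-objects $\Omega^2_{\rm alg}(LG)\cong BO^{\rm sym}$.*

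*If $B$ is quasi-compact and quasi-separated, all of these are equivalences of motivic spaces over $B$.*

The map (1) is inverse to the isomorphism of Larson and Vakil. Over $\mathbb C$, the maps (1), (2) and (4) become Bott's original maps (§6). Even for $GL$, the motivic statement goes beyond [LV]: Church's appendix there proves it over a perfect field and leaves the base $\mathbb Z$ open.

The next theorem gives the rate of convergence. The term "$k$-conn" is recalled in §2.1.

**1.3. Theorem (exact range in finite rank).** — *Let $B$ be nonempty and $2\le r<r'$. For each family $X_r$ below and each component $d$ (of positive degree, for the Grassmannians), the map $\Omega^2_{{\rm alg},d}(X_r)\to\Omega^2_{{\rm alg},d}(X_{r'})$ is $k$-conn if and only if $k\le c(r)$.*

| $X_r$ | $BGL_r$ | $BO_{2r}$ | $OG(r,2r)$ | $BSp_{2r}$ | $LG(r,2r)$ |
|---|---|---|---|---|---|
| $c(r)$ | $r-1$ | $r-2$ | $r-2$ | $2r$ | $r-1$ |

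One would like to say that (2)–(5) form a cycle inside $Ho\mathscr G$. That statement is false over every nonempty base, for one of two reasons.

**1.4. Theorem (the two obstructions).** —

*(a) The ind-objects $BO$ and $BO^{\rm sym}$ are isomorphic if and only if $2$ is invertible on $B$.*

*(b) If $B$ has a point of residue characteristic other than $2$, then neither is isomorphic to an object of $Ho\mathscr G$. Indeed, $BO_{2r}\to BO_{2r'}$ is not $1$-conn for any $r<r'$.*

So real periodicity holds among ind-objects exactly when $2$ is invertible. Bryan and Vakil also pass to the limit over $d$ in (5). By (b), that limit must be read as an ind-object. This does not affect their topological conclusions.

**1.5. Earlier work.** The idea behind Figure 1 is Bott's: the manifold of minimal geodesics approximates the loop space. Its translation into splitting types and Schubert cells appears in [AB], [PS, §8.8] and [Mi]. What is added here is its realization by affine bundles over $\mathbb Z$.

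Parts (3) and (5) over a field of characteristic not $2$, and the quiver description behind them, are due to Bryan and Vakil. We give an integral proof using the realization theory of linear systems (compare [ByD]). For $GL$, the lower bound in Theorem 1.3 is implicit in [LV, §6].

Schlichting and Tripathi [ST] relate the same spaces by motivic $\mathbb P^1$-loops, over regular bases on which $2$ is invertible. Bachmann [Ba] identifies affine Grassmannians over a field with motivic loop groups. Those results are close to the motivic form of (2) and (4) over a field of characteristic not $2$. Theorem 1.4(a) parallels the failure of periodicity in Grothendieck–Witt theory described by Hoyois and Land [HL]. We use none of these results, and we do not compare $\Omega^2_{\rm alg}$ with the motivic functor $\Omega_{\mathbb P^1}$. We also do not treat orthogonal groups of odd size in Theorem 1.3.

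**1.6. Standing assumptions.** All constructions are made over $\mathbb Z$ and pulled back to $B$. Codimensions are measured in geometric fibers over the base. An *affine bundle* is a torsor under a vector bundle, as in the appendix of [LV]. The coordinate on $\mathbb P^1$ is $t$, and $z=1/t$. The projection $\mathbb P^1_S\to S$ is $\pi$.

## 2. Highly connected morphisms and Cauchy sequences

**2.1.** Consider smooth stacks of finite type with affine diagonal and geometrically irreducible fibers. For $k\ge0$, the *$k$-conn* morphisms form the smallest class that

- contains all affine bundles,
- contains all open embeddings with complement of codimension $>k$, and
- contains the third side of a commuting triangle whenever it contains two.

This class is preserved by change of base [LV, 2.1].

We extend the definition to stacks that are only locally of finite type, provided they have finite type open substacks with complements of arbitrarily large codimension. Call $f:X\to Y$ $k$-conn if it restricts to a $k$-conn morphism $X'\to Y'$ between finite type opens whose complements have codimension $>k$. The choice of $X'$ and $Y'$ does not matter, as one sees by comparing two choices with their union. The three properties above therefore persist.

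Say that a morphism has *order $c$* if it is $c$-conn but not $(c+1)$-conn. If one side of a commuting triangle has order $c$ and another is $(c+1)$-conn, then the third has order $c$.

**2.2. Lemma.** — *Over a nonempty base, an open embedding whose complement has codimension exactly $c+1$ has order $c$.*

*Proof.* Pass to a geometric point of the base, and let $\ell$ be a prime invertible there. By acyclicity of affine space and purity, $k$-conn morphisms induce isomorphisms on $H^i_{\text{ét}}(-,\mathbb Z/\ell)$ for $i\le2k$. Cohomology with supports in the complement is nonzero in degree $2c+2$. So restriction cannot be both surjective in degree $2c+1$ and injective in degree $2c+2$. ∎

**2.3.** A *Cauchy sequence* is a sequence $X_1\to X_2\to\cdots$ of separated $k_n$-conn morphisms of finite type stacks, with $k_n\to\infty$. It is an object of $\mathscr G$ if it has a *spatial incarnation*. This is a sequence of closed embeddings of smooth finite type algebraic spaces $Y_n$, with compatible maps $Y_n\to X_n$. These maps must be composites of open subsets of affine bundles, whose complements have fiberwise codimension tending to infinity.

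The category $Ho\mathscr G$ is obtained by inverting the ladders $X_\bullet\to X'_\bullet$ whose rungs are $k_n$-conn with $k_n\to\infty$ [LV, §3]. Finitely many terms of a sequence may be ignored.

**2.4. Lemma.** — *A Cauchy sequence over $\mathbb Z$ has a spatial incarnation if each $X_n$ has a quasi-affine morphism to some $BGL_{N}$.*

*Proof.* We construct the $Y_n$ inductively, as affine schemes. Let $\mathcal E$ be the given rank $N$ bundle on $X_n$, and let $Y'\subset\mathcal E^{\oplus M}$ be the open substack of generating $M$-tuples. Its complement has codimension $M-N+1$. It is quasi-affine over a Grassmannian, hence quasi-projective. By Jouanolou's trick [J], there is an affine bundle $Y''\to Y'$ with $Y''$ affine.

Since $Y_{n-1}$ is affine, the map $Y_{n-1}\to X_n$ lifts to $Y'$ for some $M\ge N+n$, and then lifts to $Y''$. Choose a closed embedding $Y_{n-1}\subset\mathbb A^a$ and put $Y_n=Y''\times\mathbb A^a$. The resulting map $Y_{n-1}\to Y_n$ is a closed embedding. ∎

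## 3. Moduli spaces of bundles on $\mathbb P^1$

**3.1. Three cases.** Let $V_r$ be free on $e_1,f_1,\dots,e_r,f_r$, with $L_0$ spanned by the $e_i$ and $L_1$ by the $f_i$. We treat three cases together.

- *Linear:* $V_r$ has no form, and $G_r=GL_{2r}$.
- *Symplectic:* $V_r$ has the standard alternating form, with $\langle e_i,f_j\rangle=\delta_{ij}$, and $G_r=Sp_{2r}$.
- *Orthogonal:* $V_r$ has the quadratic form $q(\sum x_ie_i+y_if_i)=\sum x_iy_i$, with polar form $\langle\,,\rangle$, and $G_r=O_{2r}$.

A *Lagrangian* is an isotropic subbundle of half rank, or any subbundle in the linear case. The Lagrangian complements of a given Lagrangian form an affine bundle. It is a torsor under linear maps, symmetric forms or alternating forms, respectively.

Let $\Lambda_r$ be the scheme of Lagrangians in $V_r$. Its components $\Lambda_{r,d}$ are the Grassmannians $Gr(r+d,2r)$ in the linear case, $LG(r,2r)$ in the symplectic case ($d=0$), and two copies of $OG(r,2r)$ in the orthogonal case ($d\in\mathbb Z/2$). We number them so that $L_0\in\Lambda_{r,0}$. Assume $r\ge2$, and $r>|d|$ in the linear case.

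**3.2. Lemma.** — *The map $\Lambda_{r,d}\to\Lambda_{r+1,d}$, $L\mapsto L\oplus\langle e_{r+1}\rangle$, is $(r-|d|)$-conn, $r$-conn and $(r-1)$-conn in the three cases.*

*Proof.* The tautological map $Gr(r+d,2r)\to BGL_{r+d}$ is $(r-d)$-conn, and $BGL_n\to BGL_{n+1}$ is $n$-conn [LV, 2.2]. This settles the linear case.

In the other cases put $f=f_{r+1}$. The Lagrangians containing $f$ form a copy of $\Lambda_r$, of codimension $r+1$ or $r$ respectively. For any other Lagrangian $L'$, the intersection $K=L'\cap f^\perp$ is the graph of a linear function on a Lagrangian $L\subset V_r$. Moreover $L'/K$ is a Lagrangian complement of $f$ in $K^\perp/K$. So $L'\mapsto L$ is a composite of two affine bundles, and our map is a section of it. ∎

**3.3. Modifications.** Let $\mathcal M$ be a line bundle on $\mathbb P^1_S$. An *$\mathcal M$-bundle* is a vector bundle of rank $2r$, carrying in the last two cases a nondegenerate $\mathcal M$-valued alternating or quadratic form. For $p\in\{0,\infty\}$ and a Lagrangian $L\subset E|_p$, put
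$$E[p,L]=\ker(E\to E|_p/L).$$
Étale locally near $p$, we can write $E=\tilde L\oplus\tilde L'$ as a sum of Lagrangians with $\tilde L|_p=L$. Then $E[p,L]=\tilde L\oplus\tilde L'(-p)$. Hence $E[p,L]$ is an $\mathcal M(-p)$-bundle, the kernel $L^\dagger$ of $E[p,L]|_p\to E|_p$ is Lagrangian, and
$$E[p,L][p,L^\dagger]=E(-p).\tag{3.1}$$

Take $\mathcal O(-1)$ to be the ideal sheaf of $0$, so that it equals $\mathcal O$ near $\infty$. A *frame* is an isometry $V_r\cong E|_\infty$ (any isomorphism, in the linear case). Let $\mathcal B_r=\Omega^2_{\rm alg}(BG_r)$ be the stack of framed $\mathcal O$-bundles, and $\mathcal T_r$ the stack of framed $\mathcal O(-1)$-bundles. Both are smooth, because $H^2$ vanishes on $\mathbb P^1$.

For $E\in\mathcal B_r$, put $F=E[\infty,L_0]$ and multiply its form by $t$. This makes $F$ an $\mathcal O(-1)$-bundle. Let $\mathcal C_r$ parametrize $E$ together with a frame of $F$ satisfying the following condition: in the two frames, the inclusion $F\to E$ and the multiplication $z:E\to F$ induce at $\infty$ the projections of $V_r$ onto $L_0$ and $L_1$.

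**3.4. Proposition.** — *Both $\mathcal C_r\to\mathcal B_r$ and $\mathcal C_r\to\mathcal T_r$ are affine bundles.*

*Proof.* Given $E$, there is an exact sequence
$$0\to L_1\xrightarrow{z}F|_\infty\to L_0\to0 .$$
When there is a form, the pairing it induces between $L_0$ and $L_1$ is the standard one. The allowed frames of $F$ are those inducing the identity on both ends. They correspond to the Lagrangian complements of $L_1$ in $F|_\infty$.

Given a framed $F$, (3.1) forces $E=F[\infty,L_1](\infty)$. The same argument now applies to $0\to L_0\to E|_\infty\xrightarrow{z}L_1\to0$. ∎

**3.5. The Bott map.** For $L\in\Lambda_r$, put $F_L=(V_r\otimes\mathcal O)[0,L]$, with the identity frame. The corresponding bundle $E_L$ equals $F_L$ on $\mathbb A^1$, and equals $(L_0\oplus tL_1)\otimes\mathcal O$ near $\infty$. Give it the frame $e_i,tf_i$. This defines a map $\Lambda_r\to\mathcal C_r$, and hence maps
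$$\gamma_r:\Lambda_r\to\mathcal T_r,\ L\mapsto F_L,\qquad\beta_r:\Lambda_r\to\mathcal B_r,\ L\mapsto E_L .$$

For $r=1$ and $L=L_0$ we obtain $F_0=\mathcal Oe\oplus\mathcal O(-1)f$ and the trivial framed bundle. Direct sum with these defines the stabilization $r\mapsto r+1$ on $\mathcal T_r$, $\mathcal C_r$ and $\mathcal B_r$. All the maps above commute with stabilization.

Let $\mathcal U_r\subset\mathcal T_r$ be the open substack where $F$ is fiberwise a sum of copies of $\mathcal O$ and $\mathcal O(-1)$. Equivalently,
$$H^1(F)=H^1(F^*)=0,\qquad F^*:=F^\vee(-1).$$
When there is a form, $F^*\cong F$.

**3.6. Proposition.** — *The map $\gamma_r$ is an affine bundle over $\mathcal U_r$, with image $\mathcal U_r$.*

*Proof.* Each $F_L$ lies in $\mathcal U_r$, by the local description in §3.3 applied to a constant complement of $L$.

Let $F\in\mathcal U_r(S)$ and $A=\pi_*F$. Then $\pi^*A$ is a subbundle of $F$. If there is a form, $\pi^*A$ is isotropic because $\pi_*\mathcal O(-1)=0$, and it has rank $r$ because $\deg F=-r$. So $A\subset F|_0$ is Lagrangian.

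A fiberwise trivial framed $\mathcal O$-bundle is uniquely isomorphic to $V_r\otimes\mathcal O$. By (3.1), a lift of $F$ to $\Lambda_r$ is therefore the same as a Lagrangian $L'\subset F|_0$ for which $F[0,L'](0)$ is fiberwise trivial. This says that $F[0,L']$ has no cohomology. By the sequence
$$0\to F[0,L']\to F\to F|_0/L'\to0,$$
that happens exactly when $A\to F|_0/L'$ is an isomorphism. So the lifts are the Lagrangian complements of $A$. ∎

**3.7. Codimensions.** We recall the classification of bundles under a connected reductive group $G$ over an algebraically closed field [Ra], [BD, §7]. Every $G$-bundle on $\mathbb P^1$ is induced from $\mathcal O(1)$ by a unique dominant cocharacter $\lambda$. Its automorphism group has dimension $h^0({\rm ad})$. Thus the corresponding point of the stack of bundles has codimension
$$h^1({\rm ad})=\sum_{\alpha>0}\max(\langle\alpha,\lambda\rangle-1,0).\tag{3.2}$$
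A quasi-compact open substack has finitely many points.

The stacks $\mathcal B_r$ and $\mathcal T_r$ map smoothly to the stack of bundles for $GL_{2r}$, $GSp_{2r}$ or $GSO_{2r}$. (In the last case the frame trivializes the Dickson double cover, since $\mathbb P^1$ is simply connected.) So (3.2) computes codimensions in them too.

For $m\ge1$, let $\mathcal B_r(m)$ be the open substack where $E(m)$ is globally generated. It has finite type in each degree. In the linear case, its complement in degree $d$ has codimension $d+2mr+1$ [LV, 5.10]. In the other cases
$$\operatorname{codim}\big(\mathcal B_r\setminus\mathcal B_r(m)\big)\ge2m(r-1).\tag{3.3}$$
Indeed, write $E=\bigoplus\mathcal O(a_i)\oplus\mathcal O(-a_i)$ with $a_1\ge m+1$. For each $j\ge2$, the roots with values $a_1\pm a_j$ contribute at least $2m$ to (3.2).

**3.8. Proposition.** — *The complement of $\mathcal U_r$ has codimension at least $r-|d|+1$ in the linear case (where $\deg F=d-r$), at least $r+1$ in the symplectic case, and exactly $r-1$ in the orthogonal case.*

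*Proof.* In the linear case write $F=\bigoplus\mathcal O(a_j)$ with $a_1$ largest. If $a_1\ge1$, then (3.2) is at least
$$1+\sum_j(a_1-a_j-1)\ge1-\deg F=r-d+1 .$$
If some $a_j\le-2$, apply this to $F^*$ to get $r+d+1$.

In the other cases, $F=\bigoplus_{i=1}^r\mathcal O(a_i)\oplus\mathcal O(-1-a_i)$ with $a_1\ge\dots\ge a_r\ge0$, and $F\notin\mathcal U_r$ means $a_1\ge1$. The positive roots take the values $a_i-a_j$ and $a_i+a_j+1$ for $i<j$, and also $2a_i+1$ in the symplectic case. The values $a_1+a_j+1$ contribute at least $r-1$, and $2a_1+1$ contributes at least $2$. In the orthogonal case, $a=(1,0,\dots,0)$ gives exactly $r-1$. ∎

In particular $\mathcal U_r$ is dense in the cases considered. So the components $\Lambda_{r,d}$ correspond to components $\mathcal T_{r,d}$, $\mathcal C_{r,d}$ and $\mathcal B_{r,d}$, with geometrically irreducible fibers. In the linear case $d=\deg E$. In the orthogonal case, changing the frame by a reflection preserves $\mathcal U_r$ and exchanges the two components, so the codimension is $r-1$ in each. By §3.7 and Proposition 3.4, §2.1 applies to all these stacks.

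**3.9. Corollary.** — *The map $\beta_r:\Lambda_{r,d}\to\mathcal B_{r,d}$ is $(r-|d|)$-conn in the linear case and $r$-conn in the symplectic case. In the orthogonal case it has order $r-2$.*

*Proof.* Apply Propositions 3.4, 3.6 and 3.8 and Lemma 2.2 to Figure 1. ∎

## 4. Moduli spaces of maps to $LG$ and $OG$

In this section we consider the symplectic and orthogonal cases. Call a bilinear form *admissible* if it is symmetric in the symplectic case, and alternating in the orthogonal case. The Lagrangians transverse to $L_1$ are the graphs of the maps $\Phi:L_0\to L_1$ for which $\Phi(u,v):=\langle v,\Phi u\rangle$ is admissible.

Let $\mathcal F_d$ be the stack of rank $d$ bundles with a nondegenerate admissible form. It is $BO_d^{\rm sym}$ in the symplectic case, and $BSp_d$ (with $d$ even) in the orthogonal case. Let ${\rm Map}_{r,d}=\Omega^2_{{\rm alg},d}(\Lambda_r)$ parametrize the Lagrangian subbundles $\mathcal L\subset V_r\otimes\mathcal O_{\mathbb P^1}$ of degree $-d$ with $\mathcal L|_\infty=L_0$.

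**4.1. Proposition.** — *Over $\mathbb Z$, ${\rm Map}_{r,d}$ parametrizes the tuples $(A,b,\alpha,a_1,\dots,a_r)$ such that $(A,b)\in\mathcal F_d$, $\alpha$ is an endomorphism of $A$ with $b(\alpha\,\cdot,\cdot)$ admissible, and the $a_j$ generate $A$ as an $\mathcal O[\alpha]$-module.*

*Proof.* Work over a ring $R$. Given $\mathcal L$, the projection $p:\mathcal L\to L_0\otimes\mathcal O$ is an isomorphism along $\infty$, so it is fiberwise injective. Its cokernel
$$A=L_0[t]/p\,\Gamma(\mathbb A^1,\mathcal L)$$
is therefore projective of rank $d$ over $R$. Let $\alpha$ be multiplication by $t$, and let $a_j$ be the image of $e_j$.

Formally near $\infty$, $\mathcal L$ is the graph of an admissible form $\Phi$ with entries in $zR[[z]]$. For $u,v\in L_0[t]$, let $b(u,v)$ be the coefficient of $z$ in $\Phi(u,v)$. Both $b$ and $b(t\,\cdot,\cdot)$ are admissible.

An element $u$ is in the radical of $b$ exactly when $\Phi u\in L_1[t]$. In that case $u+\Phi u$ is a section of $\mathcal L$ over $\mathbb A^1$, as can be checked after Laurent expansion at $\infty$. So the radical is $p\,\Gamma(\mathbb A^1,\mathcal L)$. This holds after any base change, so $b$ descends to a nondegenerate form on $A$.

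Conversely, suppose a tuple is given. Admissibility of $b$ and $b(\alpha\,\cdot,\cdot)$ makes $\alpha$ self-adjoint. Every $b(\alpha^k\cdot,\cdot)$ is then admissible, since it is the pullback of one of these two forms by a power of $\alpha$. Define $i:L_0\to A$ by $i(e_j)=a_j$, and $i^*:A\to L_1$ by $\langle v,i^*x\rangle=b(x,iv)$. The map
$$A\otimes\mathcal O(-\infty)\oplus L_0\otimes\mathcal O\to A\otimes\mathcal O,\qquad(x,u)\mapsto(t-\alpha)x-iu,$$
is surjective because the $a_j$ generate. Its kernel $\mathcal L$ has rank $r$ and degree $-d$. Map it to $V_r\otimes\mathcal O$ by $(x,u)\mapsto u+i^*x$.

At $\infty$ this identifies the fiber with $L_0$. At $t=\lambda$, an element of the kernel has $u=0$ and has $x$ orthogonal to $iL_0+(\lambda-\alpha)A=A$, so it is zero. Thus $\mathcal L$ is a subbundle. Near $\infty$ it is the graph of
$$\Phi(u,v)=\sum_{k\ge0}b(\alpha^kiu,iv)\,z^{k+1}.\tag{4.1}$$
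This form is admissible, so $\mathcal L$ is Lagrangian.

For this $\mathcal L$, the cokernel of $p$ is $A[t]/(t-\alpha)=A$, and (4.1) recovers $b$. In the other direction, (4.1) recovers $\Phi$, which determines $\mathcal L$. So the two constructions are inverse. ∎

**4.2. Proposition.** — *For $d>0$, the map ${\rm Map}_{r,d}\to\mathcal F_d$ is an open subset of a vector bundle. The complement has codimension exactly $r$ in the symplectic case and $r-1$ in the orthogonal case.*

*Proof.* The vector bundle parametrizes the admissible form $b(\alpha\,\cdot,\cdot)$ and the $a_j$. The $a_j$ fail to generate exactly when there are a scalar $\lambda$ and a vector $x\ne0$ orthogonal to $(\lambda-\alpha)A$ and to all the $a_j$.

The pairs $(\lambda,[x])$ form a $d$-dimensional family. Each pair imposes $d+r$ independent affine-linear conditions if the forms are symmetric, and $d-1+r$ if they are alternating. So the incidence stack is irreducible, and its image has at least the stated codimension.

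For equality it suffices to find one finite nonempty fiber. Let $A$ be an orthogonal sum of lines (symmetric case) or planes (alternating case), on which $\alpha$ acts by distinct scalars. In the first case take all $a_j=0$. In the second, give $a_1$ a nonzero component in each plane and take the other $a_j=0$. ∎

**4.3. Stabilization.** The map ${\rm Map}_{r,d}\to{\rm Map}_{r+1,d}$ appends $a_{r+1}=0$. To raise the degree, take the direct sum, in the first two coordinates, with the tuple given by a hyperbolic plane, $\alpha=0$ and its standard basis. This gives a map ${\rm Map}_{r,d}\to{\rm Map}_{r+2,d+2}$ covering $\mathcal F_d\to\mathcal F_{d+2}$. The two stabilizations commute.

## 5. Interpretation in $Ho\mathscr G$, and proof of Bott periodicity

**5.1. Definitions.** Let $LG$ and $OG$ be the sequences $(\Lambda_{r,0})_r$, and let $BSp=(BSp_{2n})_n$. For $G=GL$, $Sp$ or $O$, put
$$\Omega^2_{{\rm alg},d}(BG)=(\mathcal B_{r,d}(r))_r .$$
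By §3.7, replacing $\mathcal B_{r,d}(r)$ by $\mathcal B_{r,d}(1)$ gives an isomorphic object. For $GL$ this is the definition of [LV, 6.17].

In the symplectic case put $\Omega^2_{{\rm alg},d}(LG)=({\rm Map}_{r,d})_r$. As $d$ runs through the positive even numbers, these form the ind-object $\Omega^2_{\rm alg}(LG)$. In the orthogonal case let $\Omega^2_{\rm alg}(OG)=({\rm Map}_{3n,2n})_n$. This is the diagonal of the double system $({\rm Map}_{2n+j,2n})_{n,j}$ of §4.3. A single stack is regarded as a constant sequence.

**5.2. Proof of the isomorphisms in Theorem 1.2.** We first check that the sequences are Cauchy and that the ladders between them become highly connected.

The sequences $(\Lambda_{r,d})_r$ are increasingly connected by Lemma 3.2. In the linear case this sequence is a model of $BGL$ [LV, 3.7, 3.9]. In the orthogonal case, a reflection in the first hyperbolic plane identifies the sequences for $d=0$ and $d=1$.

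Since $H^1(F_L)=0$ and $E_L/F_L$ is torsion, $H^1(E_L)=0$. So $\beta_r$ lands in $\mathcal B_r(1)$. By Corollary 3.9 and §3.7, the rungs of the ladder
$$\beta_r:\Lambda_{r,d}\to\mathcal B_{r,d}(r)$$
are increasingly connected. By two-of-three, so are the transition maps of its target. This ladder gives (1), (2) and (4).

The map $BSp_{2n}\to BSp_{2n+2}$ is $(2n+1)$-conn. Indeed, its source parametrizes a symplectic space of rank $2n+2$ with vectors $e,f$ such that $\langle e,f\rangle=1$. Here $e$ is any nonzero vector, and $f$ then varies in an affine bundle. Proposition 4.2 and two-of-three now apply to the ladders ${\rm Map}_{3n,2n}\to BSp_{2n}$ and ${\rm Map}_{r,d}\to BO_d^{\rm sym}$. They give (3) and (5), and §4.3 gives the isomorphism of ind-objects.

It remains to see that the sequences lie in $\mathscr G$. The transition maps are separated, because it is a closed condition for an isomorphism between direct sums to have the form $\phi\oplus1$. Each term is quasi-affine over some $BGL_N$:

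- This is clear for Grassmannians and for stacks of forms.
- For ${\rm Map}_{r,d}$ it follows from Proposition 4.2.
- Forgetting the form and the frame, $\mathcal B_{r,d}(m)$ is affine over the stack of degree $d$ bundles with $E(m)$ globally generated. By [LV, 5.11], that stack is the quotient of a quasi-affine scheme by a product of two general linear groups. The classifying stack of such a product is affine over some $BGL_N$.

Lemma 2.4 completes the proof. ∎

The motivic statement is proved in Appendix A.

**5.3.** In the linear case, the map $\mu$ of [LV, 6.18] is induced on $\mathcal B_{r,d}(1)$ by $E\mapsto\pi_*E$. Directly from §3.5, $\pi_*E_L=L\oplus tL_1$. So $\mu\beta$ sends $L$ to $L\oplus\mathcal O^r$, which is the standard identification of the infinite Grassmannian with $BGL$. Thus (1) is inverse to $\mu$.

## 6. Comparison with traditional Bott periodicity

Take $B=\mathbb C$. Classifying the universal bundle identifies the homotopy type of $\mathcal B_r$ with $\Omega^2BG_r$ [AB, §2], [Te].

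Make the basis of $V_r$ orthonormal. Let $\ell_L(t)$ act by $1$ on $L$ and by $t$ on the hermitian complement of $L$. Then $\ell_L$ trivializes $E_L$ on $|t|\le1$. Likewise $\ell_{L_0}$ trivializes it on $|t|\ge1$, compatibly with the frame. So the clutching function of $E_L$ is $\ell_{L_0}(t)^{-1}\ell_L(t)$.

As $t$ runs once around the unit circle, $t^{-1/2}\ell_L(t)$ traces the minimal geodesic from $1$ to $-1$ attached to $L$. Hence $\beta_r$ is Bott's map, and (1), (2) and (4) specialize to his equivalences.

For (3) and (5), one passes to topological loop spaces by the approximation theorem of [BHMM], as in [BV, §1.3].

## 7. The exact range in finite rank

We prove Theorem 1.3, repeatedly using the remark on orders at the end of §2.1.

**7.1. The Grassmannians.** By Proposition 4.2 and Lemma 2.2, ${\rm Map}_{r,d}\to\mathcal F_d$ has order $c(r)$. The map ${\rm Map}_{r',d}\to\mathcal F_d$ is $(c(r)+1)$-conn. So the stabilization has order $c(r)$.

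**7.2. The orthogonal group.** The map $\beta_r$ has order $r-2$. The composite $\Lambda_{r,d}\to\Lambda_{r',d}\to\mathcal B_{r',d}$ is $(r-1)$-conn by Lemma 3.2 and Corollary 3.9. So $\mathcal B_{r,d}\to\mathcal B_{r',d}$ has order $r-2$.

**7.3. The linear group.** Larson and Vakil construct a space $T_{r,d}(m)$ with two maps, both compatible with stabilization [LV, 5.10, 5.13–5.17, 6.6]. The map to $\Omega^2_{{\rm alg},d}(BGL_r)$ is $(d+mr)$-conn. The map to $BGL_{d+mr}$ is an open subset of a vector bundle, with complement of codimension $r$, so it has order $r-1$.

Choose $m$ with $d+mr\ge r$. Then $BGL_{d+mr}\to BGL_{d+mr'}$ and $T_{r',d}(m)\to BGL_{d+mr'}$ are $r$-conn. So the stabilization has order $r-1$.

**7.4. The symplectic group.** It suffices to show that $\mathcal B_r\to\mathcal B_{r+1}$ has order $2r$, since the later stabilizations are then $(2r+1)$-conn. Fix a large $m$, and put $\mathcal B'=\mathcal B_r(m-1)$ and $\mathcal B''=\mathcal B_{r+1}(m-1)$. By (3.3), we may replace $\mathcal B_r$ and $\mathcal B_{r+1}$ by these open substacks. Write $E(m)=E(m\cdot\infty)$, framed at $\infty$ using $t^m$. Put $e=e_{r+1}$ and $f=f_{r+1}$.

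*Step 1: choosing a section.* On $\mathcal B''$ we have $H^1(E(m-2))=0$. So the sections $s$ of $E(m)$ with $s(\infty)=e$ form an affine bundle $\mathcal S\to\mathcal B''$. For the same reason, vanishing at a given point of $\mathbb A^1$ imposes $2r+2$ independent conditions on $s$. Each $s$ has finitely many zeros. Hence the open substack $\mathcal S^\circ$ of nowhere vanishing sections has complement of codimension exactly $2r+1$, and $\mathcal S^\circ\to\mathcal B''$ has order $2r$.

*Step 2: reducing the rank.* Let $\mathcal Q$ be the stack of all $(E,s)$ with $E\in\mathcal B_{r+1}$, $s$ nowhere zero and $s(\infty)=e$. It contains $\mathcal S^\circ$ as an open substack. Define $\rho:\mathcal Q\to\mathcal B_r$ by $E'=s^\perp/s$.

For a given $E'$, the pair $(E,s)$ is locally isomorphic to $\mathcal O(-m)\oplus E'\oplus\mathcal O(m)$. Let $\mathcal H$ be the group of isometries of this sum that fix $\mathcal O(-m)$ and induce the identity on $E'$. It is a central extension
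$$0\to\mathcal O(-2m)\to\mathcal H\to E'(-m)\to0 .$$
The fiber of $\rho$ is the stack of $\mathcal H$-torsors trivialized at $\infty$. As $H^2$ vanishes, $\rho$ is smooth.

Over $\mathcal B'$ we have $H^0(E'(-m))=0$. So $\mathcal P=\rho^{-1}(\mathcal B')\to\mathcal B'$ is a composite of two affine bundles, under $R^1\pi_*E'(-m-1)$ and $R^1\pi_*\mathcal O(-2m-1)$. Its fibers have dimension $2rm+2m$.

*Step 3: comparing $\mathcal P$ and $\mathcal S^\circ$.* By (3.3) and the smoothness of $\rho$, the complement of $\mathcal P\cap\mathcal S^\circ$ in $\mathcal S^\circ$ has codimension at least $2(m-1)(r-1)$.

Now take a geometric point of $\mathcal P\setminus\mathcal S^\circ$. By self-duality, $E(-m)$ has a nonzero section. The bundle $s^\perp(-m)$ has none, so this section splits $E\to E/s^\perp=\mathcal O(m)$. The $\mathcal H$-torsor is therefore trivial. Trivial torsors with a trivialization at $\infty$ form a family of dimension at most $2r+1$. Hence $\mathcal P\setminus\mathcal S^\circ$ has codimension at least $2rm+2m-2r-1$ in $\mathcal P$.

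For large $m$, both inclusions of $\mathcal P\cap\mathcal S^\circ$ are thus $(2r+1)$-conn. So is $\rho:\mathcal P\cap\mathcal S^\circ\to\mathcal B'$.

*Step 4: conclusion.* The formula
$$E'\mapsto(E'\oplus\mathcal Oe\oplus\mathcal Of,\ t^me+f)$$
gives a section $\mathcal B'\to\mathcal P\cap\mathcal S^\circ$ of $\rho$, which is therefore $(2r+1)$-conn. Its composite with $\mathcal P\cap\mathcal S^\circ\subset\mathcal S^\circ\to\mathcal B''$ is the stabilization. By Step 1, this has order $2r$. ∎

## 8. The two obstructions

We prove Theorem 1.4. A contravariant functor $I$ to abelian groups that inverts $1$-conn morphisms extends to $Ho\mathscr G$, and to its ind-objects, by taking inverse limits. Isomorphisms survive base change, so for the negative statements we may work over an algebraically closed field $K$.

**8.1. Proof of (a).** If $2$ is invertible, the polar form identifies $BO_{2r}$ with $BO^{\rm sym}_{2r}$, compatibly with adding hyperbolic planes.

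Otherwise take $K$ of characteristic $2$, and let $I={\rm Pic}$. For $r\ge2$, the group $O_{2r}$ is smooth with semisimple identity component of index $2$. It has no nontrivial characters in characteristic $2$. So ${\rm Pic}(BO)=0$.

The line bundles $\det A$ define an element of ${\rm Pic}(BO^{\rm sym})$. It is nonzero: the group scheme $\mu_2$ acts on the form $\langle1,\dots,1\rangle$ through the first coordinate, and it acts nontrivially on the determinant. ∎

**8.2. Proof of (b).** Take $K$ of characteristic not $2$, so that $BO\cong BO^{\rm sym}$. Let $I$ be Pirisi's ring of mod $2$ cohomological invariants [Pi, §1]. For smooth stacks it has these properties:

- It is unchanged by vector bundles, and by removing closed substacks of codimension at least $2$.
- It satisfies descent along smooth representable covers to which all field-valued points lift.
- On $BG$ it is Serre's ring of invariants of $G$.

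An affine bundle $P\to X$ is such a cover. Both projections $P\times_XP\to P$ are vector bundles, with the diagonal as zero section, so they induce the same map on $I$. By descent, $I(X)=I(P)$. Thus $I$ inverts $1$-conn morphisms.

The Stiefel–Whitney class $w_j\in I(BO_{2r})$ is nonzero exactly when $j\le2r$ [GMS, §17]. It is unchanged by adding hyperbolic planes, since $-1$ is a square in $K$. So $w_{2r+1}$ is nonzero on $BO_{2r'}$ and on $BO$, but restricts to zero on $BO_{2r}$. In particular $BO_{2r}\to BO_{2r'}$ is not $1$-conn.

An isomorphism from an object of $Ho\mathscr G$ to $BO$ would factor through some $BO_{2r}$. Then $I(BO)\to I(BO_{2r})$ would be injective, a contradiction. ∎

## Appendix A. Motivic spaces over an arbitrary base

Let $B$ be quasi-compact and quasi-separated. As in the appendix of [LV], a stack defines a presheaf on finitely presented smooth $B$-schemes, and a sequence defines the colimit of these presheaves. We write $X_\infty$ for that colimit and $L_{\rm mot}$ for motivic localization. Filtered colimits of motivic spaces are computed on sections.

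A map $X\to Y$ is a motivic equivalence if its pullback to every smooth affine scheme over $B$ mapping to $Y$ is one. This follows from universality of colimits and Zariski descent. In particular, affine bundles are motivic equivalences. The following lemma is a variant of [MV, §4.2].

**A.1. Lemma.** — *Let $\mathcal W$ be a vector bundle on a stack $Y$, and let $X_N\subset\mathcal W^{\oplus N}$ be open for $N\ge0$. Suppose that every tuple spanning $\mathcal W$ lies in $X_N$, and that adding an entry at either end takes $X_N$ into $X_{N+1}$. Form $X_\infty$ by appending zeros. Then $X_\infty\to Y$ is a motivic equivalence.*

*Proof.* We may assume that $Y$ is a smooth affine scheme, and work with motivic spaces over $Y$. Choose a tuple $g$ of $M$ sections spanning $\mathcal W$. The homotopies $(w,\theta g)$ and $((1-\theta)w,g)$, for $\theta\in\mathbb A^1$, stay in $X_{N+M}$. They deform $X_N\to X_{N+M}$ to the map factoring through the section $(0,g)$.

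So for each smooth $Y$-scheme $U$, the spaces $(L_{\rm mot}X_N)(U)$ are eventually nonempty, and each maps null-homotopically to a later one. Their colimit is contractible. ∎

**A.2. Proposition.** — *The map $j:\mathcal U_\infty\to\mathcal T_\infty$ is a motivic equivalence.*

*Proof.* The arrow $j$ is the filtered colimit of the arrows $j':\mathcal U'\to\mathcal T'$, where $\mathcal T'$ is a finite type open in some $\mathcal T_r$ and $\mathcal U'=\mathcal U_r\cap\mathcal T'$.

It suffices to factor each map of arrows $j'\to j$ through an arrow that is a motivic equivalence. Indeed, for a smooth $B$-scheme $U$, any lifting problem from $S^{n-1}\to D^n$ to $(L_{\rm mot}j)(U)$ comes from some $j'$. It then factors through an equivalence, and so has a solution up to homotopy.

Choose $m$ with $H^1(F(m))=H^1(F^*(m))=0$ on $\mathcal T'$, and put $D=m\cdot0+m\cdot\infty$. Let $\mathcal W=\pi_*F(D)$ if there is a form, and $\mathcal W=\pi_*F(D)\oplus\pi_*F^*(D)$ in the linear case. A point of $\mathcal W$ gives sections $w$ of $F$ and $\xi$ of $F^\vee$ over $\mathbb G_m$, where $\xi=\langle w,\cdot\rangle$ if there is a form. Regard $w$ and $\xi$ as Čech cocycles for the standard cover of $\mathbb P^1$. The sequence
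$$0\to F\to F(m\cdot0)\oplus F(m\cdot\infty)\to F(D)\to0,$$
and its analogue for $F^*$, show that $\mathcal W$ surjects onto $H^1(F)$ and onto $H^1(F^*)$ in each fiber.

Take a point $\mathbf w=(w_i,\xi_i)_{i\le N}$ of $\mathcal W^{\oplus N}$. Write $e_i,f_i$ for the basis of the $i$-th copy of $F_0$ in $F\oplus F_0^{\oplus N}$ over $\mathbb G_m$. Define an automorphism $g_i$ of this bundle over $\mathbb G_m$ by
$$x\mapsto x-\xi_i(x)f_i\quad(x\in F),\qquad e_i\mapsto e_i+w_i-q(w_i)f_i,$$
fixing all the other basis vectors. The term $q(w_i)f_i$ is present only in the orthogonal case. A direct check shows that $g_i$ preserves the form, if there is one.

Reglue the restrictions of $F\oplus F_0^{\oplus N}$ to the two standard charts by $g_1\cdots g_N$, keeping the frame at $\infty$. This gives $F_{\mathbf w}\in\mathcal T_{r+N}$, with $F_{(\mathbf w,0)}=F_{\mathbf w}\oplus F_0$.

The bundle $F_{\mathbf w}$ has a filtration with successive quotients $\mathcal O(-1)^{\oplus N}$, $F$ and $\mathcal O^{\oplus N}$. The extension of $\mathcal O^{\oplus N}$ by $F$ has classes $\pm[w_i]$. As $\mathcal O(-1)$ has no cohomology, at each geometric point
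$$H^1(F_{\mathbf w})=H^1(F)/\langle w_1,\dots,w_N\rangle,$$
and dually
$$H^1(F_{\mathbf w}^*)=H^1(F^*)/\langle\xi_1,\dots,\xi_N\rangle .$$

So the open substacks $X_N=\{\mathbf w:F_{\mathbf w}\in\mathcal U_{r+N}\}$ satisfy the hypotheses of Lemma A.1, and so do the $\mathcal W^{\oplus N}$ themselves. Hence $X_\infty\to\mathcal W^{\oplus\infty}$ is a motivic equivalence. The zero section and the map $\mathbf w\mapsto F_{\mathbf w}$ give the required factorization
$$(\mathcal U'\to\mathcal T')\longrightarrow(X_\infty\to\mathcal W^{\oplus\infty})\longrightarrow(\mathcal U_\infty\to\mathcal T_\infty).\qquad∎$$

The construction preserves components, so the proposition also holds for each $d$ separately.

**A.3. Proof of the motivic statement in Theorem 1.2.** In the colimit over $r$, every arrow of Figure 1 is a motivic equivalence, by Propositions 3.4, 3.6 and A.2. Hence so is $\beta:\Lambda_{\infty,d}\to\mathcal B_{\infty,d}$. Smooth $B$-schemes of finite presentation are quasi-compact, so $\mathcal B_{\infty,d}$ is the colimit of the $\mathcal B_{r,d}(r)$. This proves (2) and (4).

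For (1), we also need the map from the infinite Grassmannian to $BGL$ to be a motivic equivalence. Apply Lemma A.1 to spanning tuples of the dual tautological bundle on $BGL_n$, and take the colimit over $n$.

Finally, let $Y$ be the vector bundle over $\mathcal F_d$ that parametrizes $\alpha$, and let $\mathcal W=A$. By Proposition 4.1, the open substacks ${\rm Map}_{r,d}\subset\mathcal W^{\oplus r}$ satisfy the hypotheses of Lemma A.1. So ${\rm Map}_{\infty,d}\to Y\to\mathcal F_d$ is a motivic equivalence. This proves (5) for each $d$. The colimit over even $d$ gives (3), and the limiting form of (5). ∎

## References

[AB] M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983).

[Ba] T. Bachmann, *Affine Grassmannians in $\mathbb A^1$-homotopy theory*, Selecta Math. 25 (2019); arXiv:1801.08471.

[BD] K. Behrend and A. Dhillon, *On the motive of the stack of bundles*, arXiv:math/0512640.

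[Bo] R. Bott, *The stable homotopy of the classical groups*, Ann. of Math. 70 (1959).

[BHMM] C. P. Boyer, J. C. Hurtubise, B. M. Mann and R. J. Milgram, *The topology of the space of rational maps into generalized flag manifolds*, Acta Math. 173 (1994).

[BV] J. Bryan and R. Vakil, *Based maps to Lagrangian Grassmannians, quivers, and Bott periodicity*, arXiv:2607.10956.

[ByD] C. I. Byrnes and T. E. Duncan, *On certain topological invariants arising in system theory*, in New Directions in Applied Mathematics, Springer, 1982.

[GMS] S. Garibaldi, A. Merkurjev and J.-P. Serre, *Cohomological Invariants in Galois Cohomology*, Amer. Math. Soc., 2003.

[HL] M. Hoyois and M. Land, *Grothendieck–Witt theory of derived schemes*, arXiv:2508.08905.

[J] J.-P. Jouanolou, *Une suite exacte de Mayer–Vietoris en K-théorie algébrique*, in Lecture Notes in Math. 341, Springer, 1973.

[LV] H. Larson and R. Vakil, *Complex Bott periodicity in algebraic geometry*, with an appendix by B. Church, arXiv:2411.09122.

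[Mi] S. A. Mitchell, *Quillen's theorem on buildings and the loops on a symmetric space*, Enseign. Math. 34 (1988).

[MV] F. Morel and V. Voevodsky, *$\mathbb A^1$-homotopy theory of schemes*, Publ. Math. IHÉS 90 (1999).

[Pi] R. Pirisi, *Cohomological invariants of algebraic stacks*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1412.0554.

[PS] A. Pressley and G. Segal, *Loop Groups*, Oxford University Press, 1986.

[Ra] A. Ramanathan, *Deformations of principal bundles on the projective line*, Invent. Math. 71 (1983).

[ST] M. Schlichting and G. S. Tripathi, *Geometric models for higher Grothendieck–Witt groups in $\mathbb A^1$-homotopy theory*, Math. Ann. 362 (2015); arXiv:1309.5818.

[Te] C. Teleman, *Borel–Weil–Bott theory on the moduli stack of $G$-bundles over a curve*, Invent. Math. 134 (1998).
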